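\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\row}{row}

\title{A van der Waerden inequality and\\ approximation algorithms for all immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a van der Waerden type inequality for the Schur function of a pencil of positive
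semidefinite matrices: for every partition $\lambda$ of $n$, the coefficient of $x_1\cdots x_n$ in
$s_\lambda(x_1A_1+\cdots+x_nA_n)$ is at least $e^{-(2+\gamma)n}$ times the capacity of this
polynomial, where $\gamma$ is Euler's constant. This gives a deterministic polynomial time algorithm
which approximates every immanant of a positive semidefinite matrix within a factor $13.2^n$. We show
that, up to the same factor, normalized immanants increase along the dominance order. We also extend
Gurvits's additive estimator from the permanent to all immanants of arbitrary complex matrices.
\end{abstract}

\section{Introduction}

The immanants are the matrix functions obtained from the determinant by replacing the sign with an
arbitrary irreducible character of the symmetric group. Unless the partition is close to a single
column they are hard to compute exactly (see \cite{Bu} and \cite{Cu}), and so one asks for
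approximations. For the two extreme characters there is a well developed theory, built on lower bounds
of van der Waerden type. Mixed discriminants of positive semidefinite matrices, which include
permanents of nonnegative matrices, can be approximated within $e^n$ in deterministic polynomial time
\cite{LSW,GS,G2}. Permanents of positive semidefinite matrices were approximated within
$e^{(1+\gamma)n}$ in \cite{AGGS}. This has recently been improved to $e^{(\gamma+o(1))n}$ \cite{AE},
and a factor $e^{(\gamma-\epsilon)n}$ is NP-hard \cite{ENO}.

For a general character we know of no earlier polynomial time approximation within a simply exponential
factor. Schur's inequality and Lieb's permanental dominance conjecture (a proof for immanants is
announced in \cite{PD}) place a normalized immanant between the determinant and the permanent, but the
ratio of these two is unbounded. In this paper we solve the approximation problem for all partitions at
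once. We work with mixed immanants, which contain both immanants and mixed discriminants. Our main
result, Theorem \ref{main}, says that a mixed immanant agrees, up to a factor $e^{(2+\gamma)n}$, with
the value of an explicit convex program. The resulting algorithm is Theorem \ref{algorithm}. By the
hardness result for the permanent, an algorithm which handles all partitions must lose an exponential
factor unless $\mathrm{P}=\mathrm{NP}$. We do not determine the best base of the exponential (see
Remark \ref{sharp}).

In Section 2 we recall what we need about Schur--Weyl duality and about Gurvits's capacity inequality
for stable polynomials \cite{G2}. That inequality does not apply directly, since a Schur function of a
pencil is usually not stable. In Section 3 we write this Schur function as a Gaussian average of stable
polynomials, and show that averaging and taking the capacity commute up to an exponential factor. The
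rounding by Gaussian vectors that we use goes back to \cite{Ba} and \cite{AGGS}, and for the permanent
the use of relative entropy is due to \cite{AE}. The new step is Proposition \ref{covariances}, which
finds one covariance matrix for each row of $\lambda$ that works for all columns and all scalings of the
pencil simultaneously. Section 4 contains the algorithms. It ends with Theorem \ref{additive}, which
extends the additive approximation of the permanent in \cite{G1} (see also \cite{Gl} and \cite{AH}) to
every immanant.

\section{Immanants, Schur functions and stable polynomials}

\subsection{The mixed immanant $I_\lambda(A_1,\ldots,A_n)$}

Let $\lambda$ be a partition of $n$ with
$$\hbox{row lengths}\quad \lambda_1\ge\cdots\ge\lambda_d>0\qquad\hbox{and column lengths}\quad
h_1\ge\cdots\ge h_r>0,$$
so that $d=h_1$ and $r=\lambda_1$. Let $\chi^\lambda$ be the corresponding irreducible character of
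$S_n$, and put $f^\lambda=\chi^\lambda(1)$ and $H_\lambda=n!/f^\lambda$. The \emph{immanant} of an
$n\times n$ matrix $B$ is
$$\Imm_\lambda(B)=\sum_{\pi\in S_n}\chi^\lambda(\pi)\prod_{i=1}^n B_{i,\pi(i)}.$$

For an $N\times N$ matrix $X$, write $s_\lambda(X)$ and $e_h(X)$ for the Schur function and the
elementary symmetric function of the eigenvalues of $X$. The group $S_n$ acts on $(\CC^N)^{\otimes n}$
by permuting the factors, and Schur--Weyl duality \cite[Lecture 6]{FH} gives
\begin{equation}\label{SW}
\tr(X^{\otimes n}a)=\sum_{\mu\vdash n}\chi^\mu(a)s_\mu(X),\qquad\hbox{for $a\in\CC S_n$.}
\end{equation}
The central idempotent $P_\lambda=H_\lambda^{-1}\sum_\pi\chi^\lambda(\pi)\pi$ acts as an orthogonal
projection, and $\tr(X^{\otimes n}P_\lambda)=f^\lambda s_\lambda(X)$. Hence
\begin{equation}\label{monotone}
0\le s_\lambda(X)\le s_\lambda(Y)\le(\tr Y)^n,\qquad\hbox{if $0\preceq X\preceq Y$,}
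\end{equation}
where $X\preceq Y$ means that $Y-X$ is Hermitian positive semidefinite.

Let $A=(A_1,\ldots,A_n)$ be a tuple of $N\times N$ matrices and put $A(x)=x_1A_1+\cdots+x_nA_n$. The
\emph{mixed immanant} $I_\lambda(A)$ is the coefficient of $x_1\cdots x_n$ in $s_\lambda(A(x))$. Since
$P_\lambda$ is central,
\begin{equation}\label{mixed}
I_\lambda(A)=H_\lambda\tr\big(P_\lambda\,(A_1\otimes\cdots\otimes A_n)\big)
=\sum_{\pi\in S_n}\chi^\lambda(\pi)\prod_{(i_1\cdots i_k)}\tr(A_{i_1}\cdots A_{i_k}),
\end{equation}
where the product is over the cycles of $\pi$. The main examples are the following.
\begin{enumerate}
\item[(a)] If $G$ is the positive semidefinite matrix with entries $G_{ij}=v_i^*v_j$, and
$A_i=v_iv_i^*$, then
\begin{equation}\label{rankone}
I_\lambda(A)=\Imm_\lambda(G)\qquad\hbox{and}\qquad s_\lambda(A(x))=s_\lambda(G\diag(x)).
\end{equation}
\item[(b)] If $\lambda=(1^n)$ and $N=n$ then $I_\lambda(A)$ is the mixed discriminant.
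\item[(c)] If the $A_i$ are density matrices then $I_\lambda(A)/H_\lambda$ is the probability of the
outcome $\lambda$ when the product state $A_1\otimes\cdots\otimes A_n$ is measured with the projections
$P_\mu$.
\end{enumerate}

\subsection{Young symmetrizers}

A \emph{filling} $T$ is a bijection from the boxes of $\lambda$ to $\{1,\ldots,n\}$. Write $T(a,j)$ for
the entry in row $a$ and column $j$, and $\row(i)$ for the row which contains $i$. Let $R_T$ and $C_T$
be the row and column stabilizers of $T$, and put
$$y_T=\sum_{\rho\in R_T}\sum_{\kappa\in C_T}\sgn(\kappa)\,\rho\kappa.$$
Then $y_T/H_\lambda$ is a primitive idempotent belonging to $\lambda$ \cite[\S4.2]{FH}. The average of
the $y_T$ over all fillings is central, and so
\begin{equation}\label{young}
\chi^\mu(y_T)=\delta_{\lambda\mu}H_\lambda\qquad\hbox{and}\qquad
\frac1{n!}\sum_Ty_T=\frac1{f^\lambda}\sum_{\pi\in S_n}\chi^\lambda(\pi)\pi.
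\end{equation}

\subsection{Stable polynomials and capacity}

A homogeneous polynomial is \emph{stable} if it does not vanish when all of its variables have positive
real part. Products of stable polynomials are stable. If $p(x_1,\ldots,x_m)$ is homogeneous of degree
$m$ with nonnegative coefficients, its \emph{capacity} is
$$\Capa(p)=\inf_{x_1,\ldots,x_m>0}\frac{p(x)}{x_1\cdots x_m}.$$
The coefficient of $x_1\cdots x_m$ is at most $\Capa(p)$. The following theorem is the generalized van
der Waerden inequality of Gurvits \cite{G2}.

\begin{thm}\label{gurvits}
Let $p$ be a stable homogeneous polynomial of degree $m$ in $m$ variables with nonnegative coefficients.
Then the coefficient of $x_1\cdots x_m$ in $p$ is at least $\dfrac{m!}{m^m}\Capa(p)$.
\end{thm}

The polynomials to which we apply it come from the $e_h$. Their properties are well known.

\begin{lemma}\label{elementary}
Let $1\le h\le N$.
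\begin{enumerate}
\item[(a)] The function $\log e_h$, with values in $[-\infty,\infty)$, is concave on the cone of
positive semidefinite $N\times N$ matrices.
\item[(b)] If $B_1,\ldots,B_m$ are positive definite then $e_h(t_1B_1+\cdots+t_mB_m)$ is stable.
\item[(c)] If $X=\sum_p\xi_pv_pv_p^*$ and $Y=\sum_q\eta_qw_qw_q^*$, with $v_p,w_q\in\CC^N$, then
$$e_h(XY)=\sum_{|J|=|L|=h}\ \big|\det(v_p^*w_q)_{p\in J,\,q\in L}\big|^2\prod_{p\in J}\xi_p\prod_{q\in L}\eta_q.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $e_h^{1/h}$ is concave on this cone by the Marcus--Lopes inequality \cite{ML}.

(b) Suppose that all $t_a$ have positive real part, and put $Y=\sum_a t_aB_a$. Then $v^*Yv$ has positive
real part for $v\ne0$, so the roots of $s\mapsto\det(sI+Y)$ lie in the open left half plane. By the
Gauss--Lucas theorem so do the roots of its derivative of order $N-h$. The value of this derivative at
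$s=0$ is $(N-h)!\,e_h(Y)$.

(c) This is the Cauchy--Binet formula for $\tr(\Lambda^hX\,\Lambda^hY)$.
\end{proof}

\section{Gaussian averages}

\subsection{An integral formula for $s_\lambda$}

For a tuple $S=(S_1,\ldots,S_d)$ of positive definite $N\times N$ matrices, let $\nu_S$ be the law of a
tuple $Z=(z_1,\ldots,z_d)$ of independent complex Gaussian vectors in $\CC^N$, where $z_a$ has density
$\pi^{-N}(\det S_a)^{-1}\exp(-z^*S_a^{-1}z)$. Thus $z_az_a^*$ has mean $S_a$. Write $\EE_S$ for the
expectation under $\nu_S$. When all $S_a=I$ we write $\nu$ and $\EE$. Define
$$\Delta_h(Z,X)=\det(z_a^*Xz_b)_{1\le a,b\le h}\qquad\hbox{and}\qquad
\Delta_\lambda(Z,X)=\prod_{j=1}^r\Delta_{h_j}(Z,X).$$
So there is one vector for each row of $\lambda$ and one determinant for each column. The next formula
is a classical one from the theory of Wishart matrices.

\begin{prop}\label{integral}
For every $N\times N$ matrix $X$,\quad $\EE\,\Delta_\lambda(Z,X)=H_\lambda s_\lambda(X)$.
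\end{prop}

\begin{proof}
Fix a filling $T$ and put $w=z_{\row(1)}\otimes\cdots\otimes z_{\row(n)}$. Expanding the determinants,
and using Wick's formula, gives
$$\Delta_\lambda(Z,X)=\sum_{\kappa\in C_T}\sgn(\kappa)\,w^*X^{\otimes n}\kappa w
\qquad\hbox{and}\qquad\EE(ww^*)=\sum_{\rho\in R_T}\rho.$$
Since $X^{\otimes n}$ commutes with $S_n$, the expectation is $\tr(X^{\otimes n}y_T)$. Now use
\eqref{SW} and \eqref{young}.
\end{proof}

For $h\le\min(d,N)$ and scalars $t_1,\ldots,t_h$,
\begin{equation}\label{column}
e_h\Big(X\sum_{a=1}^ht_az_az_a^*\Big)=t_1\cdots t_h\,\Delta_h(Z,X).
\end{equation}
Suppose that $A_1,\ldots,A_n$ are positive semidefinite, and write each of them as a sum of matrices
$vv^*$. Then \eqref{column} and Lemma \ref{elementary}(c) show that every coefficient of the polynomial
$x\mapsto\Delta_h(Z,A(x))$ has the form
\begin{equation}\label{sos}
c(z_1,\ldots,z_h)=\sum_k|p_k(z_1,\ldots,z_h)|^2,\qquad\hbox{with each $p_k$ multilinear.}
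\end{equation}
In particular $s_\lambda(A(x))$ has nonnegative coefficients. (It is zero if $d>N$.)

\subsection{Logarithmic means}

If $g$ is a standard complex Gaussian then $|g|^2$ is a standard exponential variable, and so
$\log|g|^2$ has mean $-\gamma$. The following consequence is the kind of estimate used in \cite{Ba}.

\begin{lemma}\label{logmean}
If $c$ is a nonzero function of the form \eqref{sos} then\quad
$\EE_S\log c\ge\log\EE_Sc-\gamma h$.
\end{lemma}

\begin{proof}
Suppose that $h=1$. Diagonalizing gives $c=(\EE_Sc)\sum_k\theta_k|g_k|^2$, where the $g_k$ are standard
complex Gaussians, $\theta_k\ge0$ and $\sum_k\theta_k=1$. By concavity of the logarithm,
$\log c\ge\log\EE_Sc+\sum_k\theta_k\log|g_k|^2$, and the claim follows.

For $h>1$ let $c'(z_1,\ldots,z_{h-1})$ be the average of $c$ over $z_h$. Then $c'$ is again nonzero and
of the form \eqref{sos}, and so it is positive almost surely. The case $h=1$, applied with
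$z_1,\ldots,z_{h-1}$ fixed, gives $\EE_S\log c\ge\EE_S\log c'-\gamma$. Now use induction.
\end{proof}

For the rest of this subsection and the next we assume that
\begin{equation}\label{assume}
d\le N\qquad\hbox{and}\qquad A_1,\ldots,A_n\ \hbox{are positive definite.}
\end{equation}
Define polynomials in $x_1,\ldots,x_n$ by
\begin{equation}\label{qdef}
q_Z(x)=\prod_{j=1}^r\Delta_{h_j}(Z,A(x))\qquad\hbox{and}\qquad
\bar q_S(x)=\prod_{j=1}^r\EE_S\,\Delta_{h_j}(Z,A(x)).
\end{equation}
Both are homogeneous of degree $n$ with nonnegative coefficients. Note that in $\bar q_S$ each column is
averaged separately.

\begin{lemma}\label{exchange}
For every $S$,\quad $\EE_S\log\Capa(q_Z)\ge\log\Capa(\bar q_S)-\gamma n$.
\end{lemma}

\begin{proof}
Write $\Delta_{h_j}(Z,A(x))=\sum_\alpha c_{j,\alpha}(Z)x^\alpha$, summing over those exponents $\alpha$
for which $c_{j,\alpha}$ is not identically zero. For a sequence $\omega=(\alpha_1,\ldots,\alpha_r)$ of
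such exponents put
$$c_\omega(Z)=\prod_jc_{j,\alpha_j}(Z),\qquad\bar c_\omega=\prod_j\EE_S\,c_{j,\alpha_j},\qquad
m(\omega)=\alpha_1+\cdots+\alpha_r.$$
Then $q_Z=\sum_\omega c_\omega(Z)x^{m(\omega)}$ and $\bar q_S=\sum_\omega\bar c_\omega x^{m(\omega)}$.
Since $h_1+\cdots+h_r=n$, Lemma \ref{logmean} gives
\begin{equation}\label{termwise}
\EE_S\log\big(c_\omega(Z)/\bar c_\omega\big)\ge-\gamma n.
\end{equation}

By \eqref{assume}, each $x_i^n$ has a positive coefficient in $\bar q_S$. Hence $\bar q_S$ attains its
minimum on the set $\{x>0\ |\ x_1\cdots x_n=1\}$, say at $y$, and $\bar q_S(y)=\Capa(\bar q_S)$. Put
$\theta_\omega=\bar c_\omega y^{m(\omega)}/\bar q_S(y)$. These numbers are positive and sum to $1$. Since
$y$ is a critical point of $\bar q_S(x)/(x_1\cdots x_n)$,
$$\sum_\omega\theta_\omega\,m(\omega)=(1,\ldots,1).$$
So, for all $Z$ and all $x>0$, the weighted inequality of arithmetic and geometric means gives
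$$q_Z(x)\ \ge\ \prod_\omega\left(\frac{c_\omega(Z)\,x^{m(\omega)}}{\theta_\omega}\right)^{\theta_\omega}
=\ x_1\cdots x_n\,\Capa(\bar q_S)\prod_\omega\left(\frac{c_\omega(Z)}{\bar c_\omega}\right)^{\theta_\omega}.$$
Divide by $x_1\cdots x_n$, take the infimum over $x$, take logarithms, and use \eqref{termwise}.
\end{proof}

\subsection{The choice of covariances}

The logarithm of the density of $\nu_S$ with respect to $\nu$ is
$$\ell_S(Z)=\sum_{a=1}^d\big(z_a^*z_a-z_a^*S_a^{-1}z_a-\log\det S_a\big).$$
Let $\mu$ be any probability measure under which $z_az_a^*$ has mean $S_a$ for each $a$. Then
\begin{equation}\label{entropy}
\int\ell_S\,d\mu=K(S),\qquad\hbox{where}\qquad K(S)=\sum_{a=1}^d(\tr S_a-N-\log\det S_a).
\end{equation}
This applies, in particular, to $\mu=\nu_S$.

\begin{prop}\label{covariances}
Assume \eqref{assume} and let $F(x)=s_\lambda(A(x))$. There is a tuple $S$ of positive definite matrices
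such that
$$e^{-K(S)}\Capa(\bar q_S)\ \ge\ H_\lambda\Capa(F)\prod_{j=1}^r\frac{h_j!}{h_j^{h_j}}.$$
\end{prop}

\begin{proof}
Let $\cS$ be the compact convex set of tuples $(S_1,\ldots,S_d)$ of positive semidefinite matrices with
$\tr S_a=N+\lambda_a$. On $\cS$ the function $e^{-K(S)}=e^{-n}\prod_a\det S_a$ is defined and continuous,
including at singular tuples. Take one positive variable $t_{aj}$ for each box $(a,j)$ of $\lambda$, and
put
$$\Psi(S;x,t)=\frac{e^{-K(S)}}{x_1\cdots x_n}\ \prod_{j=1}^r
\frac{e_{h_j}\big(A(x)\sum_{a=1}^{h_j}t_{aj}S_a\big)}{t_{1j}\cdots t_{h_jj}}.$$

First we show that, for all positive $x$ and $t$,
\begin{equation}\label{pointwise}
\max_{S\in\cS}\Psi(S;x,t)\ \ge\ \frac{H_\lambda F(x)}{x_1\cdots x_n}.
\end{equation}
Put $X=A(x)$ and $W=H_\lambda F(x)>0$. By Proposition \ref{integral},
$d\mu=W^{-1}\Delta_\lambda(Z,X)\,d\nu$ is a probability measure. Let $S_a=\int z_az_a^*\,d\mu$. This matrix
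is positive definite because $\mu$ has a density. Since $\Delta_\lambda(Z,X)$ is homogeneous of degree
$2\lambda_a$ under real scalings of $z_a$, integration in polar coordinates shows that $z_a^*z_a$ has the
gamma distribution with parameter $N+\lambda_a$ under $\mu$. Thus $S\in\cS$. Relative entropy is
nonnegative, and so, by \eqref{entropy},
$$0\le\int\log\frac{d\mu}{d\nu_S}\,d\mu=\int\log\Delta_\lambda(Z,X)\,d\mu-\log W-K(S).$$
By Lemma \ref{elementary}(a), the function $Y\mapsto\log e_h(XY)=\log e_h(X^{1/2}YX^{1/2})$ is concave on
positive semidefinite matrices. Therefore \eqref{column} and Jensen's inequality give
$$\int\log\Delta_{h_j}(Z,X)\,d\mu\ \le\ \log e_{h_j}\Big(X\sum_{a=1}^{h_j}t_{aj}S_a\Big)-\sum_{a=1}^{h_j}\log t_{aj}.$$
Summing over $j$ and combining the last two displays proves \eqref{pointwise}.

Next we remove the dependence of $S$ on $x$. The function $\Psi$ is continuous. As a function of $S$ it
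is log-concave, by Lemma \ref{elementary}(a), and hence quasi-concave. By Lemma \ref{elementary}(c) it is
a Laurent polynomial in $(x,t)$ with nonnegative coefficients, and hence a convex function of the
variables $\log x_i$ and $\log t_{aj}$. Sion's minimax theorem \cite{Si} says that the maximum and the
infimum may be exchanged for a continuous function which is quasi-concave in a variable ranging over a
compact convex set and quasi-convex in a variable ranging over a convex set. With \eqref{pointwise} this
gives
$$\max_{S\in\cS}\ \inf_{x,t}\Psi(S;x,t)=\inf_{x,t}\ \max_{S\in\cS}\Psi(S;x,t)\ \ge\ H_\lambda\Capa(F).$$
So there is one $S\in\cS$ such that
\begin{equation}\label{uniform}
\Psi(S;x,t)\ge H_\lambda\Capa(F),\qquad\hbox{for all positive $x$ and $t$.}
\end{equation}
By \eqref{mixed} and \eqref{assume}, $\Capa(F)\ge I_\lambda(A)>0$. Hence $e^{-K(S)}>0$, and all $S_a$ are
positive definite.

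Finally we eliminate $t$. Fix $x>0$, put $X=A(x)$, and let $h$ be a column length. The coefficient of
$t_1\cdots t_h$ in $e_h(X\sum_{a\le h}t_aY_a)$ is a multilinear function of $Y_1,\ldots,Y_h$. By
\eqref{column}, its value at $Y_a=z_az_a^*$ is $\Delta_h(Z,X)$. As the $z_a$ are independent under
$\nu_S$, its value at $Y_a=S_a$ is $\EE_S\Delta_h(Z,X)$. The polynomial
$e_h(\sum_{a\le h}t_aX^{1/2}S_aX^{1/2})$ is stable with nonnegative coefficients, by Lemma
\ref{elementary}(b) and (c). So Theorem \ref{gurvits} gives
$$\EE_S\Delta_h(Z,X)\ \ge\ \frac{h!}{h^h}\ \inf_{t>0}\frac{e_h\big(X\sum_{a\le h}t_aS_a\big)}{t_1\cdots t_h}.$$
Multiply these inequalities over the columns of $\lambda$. Different columns have different variables
$t_{aj}$, and so
$$e^{-K(S)}\,\frac{\bar q_S(x)}{x_1\cdots x_n}\ \ge\ \Big(\prod_{j=1}^r\frac{h_j!}{h_j^{h_j}}\Big)\inf_t\Psi(S;x,t).$$
The proposition now follows from \eqref{uniform}.
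\end{proof}

\subsection{The capacity inequality}

For a first example take $A_i=v_iv_i^*$ with $v_1,\ldots,v_n$ an orthonormal basis of $\CC^n$. Then
$I_\lambda(A)=f^\lambda$ and $s_\lambda(A(x))=s_\lambda(x_1,\ldots,x_n)$. By symmetry and convexity the
capacity is attained at $x=(1,\ldots,1)$, and so the hook-content formula \cite[I \S3]{Mac} gives
$$\frac{\Capa\big(s_\lambda(A(x))\big)}{I_\lambda(A)}=\frac1{n!}\prod_{(a,j)\in\lambda}(n+j-a).$$
This ratio lies between $1$, for a single column, and $\binom{2n-1}{n}$, for a single row. The next
theorem says that the ratio is at most exponential for every choice of the $A_i$.

\begin{thm}\label{main}
Let $\lambda$ be a partition of $n$ with column lengths $h_1,\ldots,h_r$, and let
$$b_\lambda=e^{-\gamma n}\,\frac{n!}{n^n}\prod_{j=1}^r\frac{h_j!}{h_j^{h_j}},\qquad\hbox{so that}\qquad
b_\lambda\ge e^{\lambda_1+1}e^{-(2+\gamma)n}.$$
\begin{enumerate}
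\item[(a)] For all positive semidefinite matrices $A_1,\ldots,A_n$ of any common size $N$,
$$b_\lambda\Capa\big(s_\lambda(A(x))\big)\ \le\ I_\lambda(A_1,\ldots,A_n)\ \le\ \Capa\big(s_\lambda(A(x))\big).$$
\item[(b)] For every positive semidefinite $n\times n$ matrix $G$,
$$b_\lambda\inf_D\frac{s_\lambda(GD)}{\det D}\ \le\ \Imm_\lambda(G)\ \le\ \inf_D\frac{s_\lambda(GD)}{\det D},$$
where $D$ ranges over the diagonal matrices with positive diagonal entries.
\end{enumerate}
\end{thm}

\begin{proof}
The estimate for $b_\lambda$ comes from $m!/m^m\ge e^{1-m}$ and $r=\lambda_1$.

(a) The upper bound holds because $F(x)=s_\lambda(A(x))$ has nonnegative coefficients. If $d>N$ then
$F=0$ and there is nothing to prove. Replacing each $A_i$ by $A_i+\epsilon I$ does not decrease
$\Capa(F)$, by \eqref{monotone}, and $I_\lambda$ is continuous. So it is enough to prove the lower bound
under the assumption \eqref{assume}.

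Let $P(Z)$ be the coefficient of $x_1\cdots x_n$ in $q_Z$. By Proposition \ref{integral},
$H_\lambda I_\lambda(A)=\EE\,P(Z)$. Almost surely $z_1,\ldots,z_d$ are linearly independent. Then each
factor of $q_Z$ in \eqref{qdef} is the determinant of a pencil of positive definite matrices, and $q_Z$ is
stable by Lemma \ref{elementary}(b). So Theorem \ref{gurvits} gives
$$P(Z)\ge\frac{n!}{n^n}\Capa(q_Z),\qquad\hbox{almost surely.}$$
Let $S$ be as in Proposition \ref{covariances}. Using Jensen's inequality with \eqref{entropy}, then the
last display with Lemma \ref{exchange}, and then Proposition \ref{covariances},
\begin{align*}
H_\lambda I_\lambda(A)=\EE_S\big(P(Z)e^{-\ell_S(Z)}\big)
&\ge\exp\big(\EE_S\log P(Z)-K(S)\big)\\
&\ge\frac{n!}{n^n}\,e^{-\gamma n}\,e^{-K(S)}\Capa(\bar q_S)
\ \ge\ b_\lambda H_\lambda\Capa(F).
\end{align*}

(b) This is (a) in the case \eqref{rankone}.
\end{proof}

\begin{remark}\label{sharp}
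For $\lambda=(n)$ the constant is $b_\lambda=e^{-\gamma n}n!/n^n$, and this has the best possible
exponential rate. Indeed, let $\mathrm{rel}(G)$ be the infimum of $\det E$ over the diagonal matrices
$E\succeq G$. If $\tau$ is the largest eigenvalue of $GD$ then $\tau D^{-1}\succeq G$ and
$\tau^n\le s_{(n)}(GD)$. So $\mathrm{rel}(G)$ is at most the infimum in Theorem \ref{main}(b), and
\cite{AGGS} constructs matrices with $(\mathrm{rel}(G)/\per G)^{1/n}\to e^{1+\gamma}$. Thus the least $C$
such that $I_\lambda(A)\ge C^{-n}\Capa(s_\lambda(A(x)))$ always holds lies between $e^{1+\gamma}$ and
$e^{2+\gamma}$. We do not know its value. For some special inputs better constants are known: for mixed
discriminants by Theorem \ref{gurvits}, and for Kostka numbers, where the $A_i$ are diagonal matrix units
with repetitions, by \cite{HMMS} and \cite{BLP}.
\end{remark}

\subsection{The dominance order}

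The normalized immanants $\Imm_\lambda(G)/f^\lambda$ are not monotone in the dominance order. For
example, if $G$ is the direct sum of two $2\times2$ matrices with all entries $1$, then the normalized
immanant is $4/3$ for $\lambda=(3,1)$ and $2$ for $\lambda=(2,2)$. Theorem \ref{main} limits the size of
any such failure.

\begin{cor}\label{dominance}
Let $\lambda$ and $\mu$ be partitions of $n$ such that $\lambda$ dominates $\mu$. If $A_1,\ldots,A_n$ are
positive semidefinite then
$$\frac{I_\mu(A)}{f^\mu}\ \le\ e^{(2+\gamma)n}\,\frac{I_\lambda(A)}{f^\lambda}.$$
In particular, this holds for the immanants of a positive semidefinite matrix.
\end{cor}

\begin{proof}
A theorem of Sra \cite{Sr} says that $s_\mu(\xi)/s_\mu(1^M)\le s_\lambda(\xi)/s_\lambda(1^M)$ for
$M\ge n$ and $\xi\in\RR_{\ge0}^M$. Pad $\xi$ with zeros and let $M\to\infty$. Since
$s_\lambda(1^M)\sim f^\lambda M^n/n!$, this gives $s_\mu(X)/f^\mu\le s_\lambda(X)/f^\lambda$ for every
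positive semidefinite $X$. Put $X=A(x)$, take capacities, and apply Theorem \ref{main}(a) on both sides.
\end{proof}

\section{Algorithms}

\subsection{Positive semidefinite matrices}

In this subsection all input matrices have entries in $\QQ(\sqrt{-1})$, written in binary. The partition
$\lambda$ is part of the input. Put $C=e^{2+\gamma}<13.2$.

\begin{thm}\label{algorithm}
There are deterministic polynomial time algorithms for the following problems.
\begin{enumerate}
\item[(a)] Given a partition $\lambda$ of $n$ and positive semidefinite matrices $A_1,\ldots,A_n$, find a
rational number $U$ with $I_\lambda(A)\le U\le C^nI_\lambda(A)$.
\item[(b)] Given a partition $\lambda$ of $n$ and a positive semidefinite $n\times n$ matrix $G$, find a
rational number $U$ with $\Imm_\lambda(G)\le U\le C^n\Imm_\lambda(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $d>N$, output $0$. Otherwise rescale so that the entries of the $A_i$ are Gaussian integers. The
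two expressions in \eqref{mixed} then show that $I_\lambda(A)$ is a nonnegative integer. Let $M$ be a
positive integer with $\tr A_i\le M$ for all $i$, and put
$$\epsilon=\frac1{14^n\,n!\,nN(M+N)^n},\qquad A_i'=A_i+\epsilon I,\qquad F(x)=s_\lambda(A'(x)).$$
The difference $A_1'\otimes\cdots\otimes A_n'-A_1\otimes\cdots\otimes A_n$ is positive semidefinite, with
trace at most $n\epsilon N(M+N)^{n-1}$. So, by \eqref{mixed},
\begin{equation}\label{perturb}
I_\lambda(A)\le I_\lambda(A')\le I_\lambda(A)+14^{-n}.
\end{equation}

The function $\phi(u)=\log F(e^{u_1},\ldots,e^{u_n})-(u_1+\cdots+u_n)$ has infimum $\log\Capa(F)$. Since
$F$ is homogeneous of degree $n$ with nonnegative coefficients, $\phi$ is convex, it is $2n$-Lipschitz
for the maximum norm, and it is invariant under adding a constant to all $u_i$. By \eqref{monotone},
\begin{equation}\label{bounds}
F(x)\ge\epsilon^n(\max_ix_i)^n\qquad\hbox{and}\qquad F(1,\ldots,1)\le\big(n(M+N)\big)^n.
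\end{equation}
Hence $\phi$ has a minimizer with $\sum_iu_i=0$ and $\max_iu_i\le L$, where $L=\log(n(M+N)/\epsilon)$.
This minimizer lies in the box $[-nL,nL]^n$, and $L$ is polynomial in the length of the input.

At a rational point $x$ the value $F(x)$ can be computed exactly in polynomial time, from the
characteristic polynomial of $A'(x)$ and the determinant $s_\lambda=\det(e_{h_i-i+j})$. To evaluate
$\phi(u)$ to a given precision, shift $u$ so that $\max_iu_i=0$ and replace the $e^{u_i}$ by rational
approximations in $[0,1]$. Polynomially many digits are enough, by \eqref{bounds} and because $F$ is
$nF(1,\ldots,1)$-Lipschitz on $[0,1]^n$. A convex function given by such an evaluation oracle can be
minimized over a box, to any additive precision, in deterministic polynomial time
\cite[Thm.\ 4.3.13]{GLS}. Applying this to a slightly larger rational box, we obtain a rational number
$U$ with $\Capa(F)\le U\le2\Capa(F)$.

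By Theorem \ref{main}(a), the bound $b_\lambda\ge e^2C^{-n}$, and \eqref{perturb},
$$I_\lambda(A)\ \le\ U\ \le\ 2e^{-2}C^n\big(I_\lambda(A)+14^{-n}\big).$$
If $I_\lambda(A)=0$ then $U<1$. If $I_\lambda(A)\ge1$ then $U\ge1$ and $U\le C^nI_\lambda(A)$. So we
output $0$ if $U<1$, and $U$ otherwise.

(b) Symmetric Gaussian elimination writes $G=\sum_k\delta_kw_kw_k^*$, with positive rational $\delta_k$
and vectors $w_k$ over $\QQ(\sqrt{-1})$, in polynomial time. If $\delta_k=p/q=pq/q^2$, expand $pq$ in
binary and use $2^m=|(1+\sqrt{-1})^m|^2$. This writes $\delta_k$ as a sum of polynomially many squared
absolute values of elements of $\QQ(\sqrt{-1})$. Thus $G=V^*V$ for a matrix $V$ over $\QQ(\sqrt{-1})$ of
polynomial size. Apply (a) to $A_i=v_iv_i^*$, where the $v_i$ are the columns of $V$.
\end{proof}

\subsection{Arbitrary complex matrices}

Let $B$ be any complex $n\times n$ matrix, with operator norm $\|B\|$. For a filling $T$ of $\lambda$ and
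signs $\sigma\in\{\pm1\}^n$, define
$$W_{ib}=\sum_{k:\ \row(k)=b}B_{ik}\sigma_k\qquad\hbox{and}\qquad
Y(T,\sigma)=\sigma_1\cdots\sigma_n\prod_{j=1}^r\det\big(W_{T(a,j),\,b}\big)_{1\le a,b\le h_j}.$$
Computing $Y(T,\sigma)$ takes $O(n^3)$ arithmetic operations. For $\lambda=(1^n)$ it is $\det B$, and for
$\lambda=(n)$ it is the estimator for the permanent of \cite{G1} and \cite{Gl}.

\begin{thm}\label{additive}
Let $T$ and $\sigma$ be independent and uniformly distributed.
\begin{enumerate}
\item[(a)] The mean of $Y(T,\sigma)$ is $\Imm_\lambda(B)/f^\lambda$.
\item[(b)] For all $T$ and $\sigma$,\quad $|Y(T,\sigma)|\le\|B\|^n$.
\item[(c)] For $0<\epsilon\le1$, the average of $\lceil3/\epsilon^2\rceil$ independent samples is within
$\epsilon\|B\|^n$ of $\Imm_\lambda(B)/f^\lambda$ with probability at least $2/3$. It can be computed with
$O(n^3/\epsilon^2)$ arithmetic operations, for every $\lambda$.
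\end{enumerate}
\end{thm}

\begin{proof}
(a) Expanding the determinants, and then their entries, gives
$$Y(T,\sigma)=\sigma_1\cdots\sigma_n\sum_{\kappa\in C_T}\sgn(\kappa)\sum_\psi\prod_{i=1}^nB_{i,\psi(i)}\sigma_{\psi(i)},$$
where $\psi$ runs over the functions from $\{1,\ldots,n\}$ to itself with
$\row(\psi(i))=\row(\kappa(i))$ for all $i$. A term survives the average over $\sigma$ exactly when $\psi$
takes every value an odd number of times, that is, when $\psi$ is a permutation. These permutations are
the $\rho\kappa$ with $\rho\in R_T$. So the average over $\sigma$ is the value at $y_T$ of the linear
functional $\pi\mapsto\prod_iB_{i,\pi(i)}$. Now average over $T$ and use \eqref{young}.

(b) For each box $(b,j)$ of $\lambda$ put $\theta_{bj}=\sum_{a=1}^{h_j}|W_{T(a,j),b}|^2$. Hadamard's
inequality, applied to the columns of each determinant, gives
$|Y(T,\sigma)|^2\le\prod_{(b,j)\in\lambda}\theta_{bj}$. Column $b$ of $W$ is the image under $B$ of a
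vector of squared length $\lambda_b$, and so $\sum_{j=1}^{\lambda_b}\theta_{bj}\le\lambda_b\|B\|^2$. By
the inequality of arithmetic and geometric means,
$\prod_{j=1}^{\lambda_b}\theta_{bj}\le\|B\|^{2\lambda_b}$. Multiply over the rows $b$.

(c) This follows from (a), (b) and Chebyshev's inequality.
\end{proof}

\end{document}
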